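\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\pole}{\operatorname{pole}}

\begin{document}

\title[The Erd\H{o}s--Rosenfeld problem]{The Erd\H{o}s--Rosenfeld problem\\ on divisors near the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that infinitely many integers $n$ have five divisors between $\sqrt n$ and $\sqrt n+4n^{1/4}$, answering a question of Erd\H{o}s and Rosenfeld (1997). We also prove that no one-parameter algebraic family gives six. Under the Bombieri--Lang conjecture for surfaces, five is the exact constant in their problem.
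\end{abstract}

\maketitle

Erd\H{o}s and Rosenfeld \cite{ER} asked how many divisors a large integer $n$ can have between $\sqrt n$ and $\sqrt n+Cn^{1/4}$. They observed that there are at most $1+C^2$, and they obtained four from products of eight consecutive integers. Bounds that do not depend on $C$ were proved by Chan for perfect squares \cite{Ch1} and for almost squares \cite{Ch2}.

\begin{notation}\label{not}
Let $\tau(n,H)$ be the number of divisors $a$ of $n$ with $\sqrt n\leq a\leq \sqrt n+H$, and set
$$
K:=\sup_{C>0}\ \limsup_{n\to\infty}\ \tau\bigl(n,Cn^{1/4}\bigr).
$$
For a tuple $c=(c_1,\dots,c_k)$ of $k\geq 2$ distinct elements of a field of characteristic $0$, consider the surface
\begin{equation}\label{surf}
S_c:=\bigl(y_j^2=(x+c_j)^2-z:\ j=1,\dots,k\bigr)\subset \Aff^{k+2}.
\end{equation}
It is finite over the $(x,z)$-plane. We call its points with $z=0$ \emph{trivial}.

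Suppose that $a_1,\dots,a_k$ are distinct divisors counted by $\tau(n,H)$, and put $b_j:=n/a_j$. The integers $a_j+b_j$ are distinct, and
\begin{equation}\label{sum}
0\leq a_j+b_j-2\sqrt n=(a_j-\sqrt n)^2/a_j\leq H^2n^{-1/2}.
\end{equation}
Taking $x:=a_1+b_1$, $c_j:=a_j+b_j-x$, $y_j:=a_j-b_j$ and $z:=4n$, we get a nontrivial integral point of $S_c$, where
\begin{equation}\label{cbound}
c\in\ZZ^k\quad\mbox{and}\quad |c_j|\leq H^2n^{-1/2}.
\end{equation}
In particular, for $H=Cn^{1/4}$ with $C$ fixed, only finitely many surfaces occur.
\end{notation}

The problem has two parts; see also \cite{Bl}.

\begin{ques}[Erd\H{o}s--Rosenfeld]\label{q}
Is $K$ finite? Is $K=4$?
\end{ques}

Radomskii \cite[Cor.1.3]{Ra} recently deduced from the joint radical inequality \cite{OAI2} that $\tau(n,n^{1/2-\epsilon})$ is bounded for every $\epsilon>0$, so $K$ is finite. His bound involves the degree of an exceptional hypersurface, and no numerical value is given. We are not aware of an earlier improvement on $K\geq 4$. Our first result, which is unconditional, answers the second question in the negative.

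\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item Infinitely many integers $n$ have five divisors in the open interval $\bigl(\sqrt n,\ \sqrt n+4n^{1/4}\bigr)$. Hence $K\geq 5$.
\item Let $P\in\QQ[t]$ have positive even degree, and let its leading coefficient be a square in $\QQ$. Fix $C>0$. If $t$ is a large enough integer and $n=P(t)\in\ZZ$, then $\tau(n,Cn^{1/4})\leq 5$.
\end{enumerate}
\end{thm}

The examples in (1) are values of $t(t+6)$, so the bound in (2) is sharp. To extend it to all $n$ we use the following statements.

\begin{say}[The conjectures of Bombieri--Lang and Vojta]\label{conj}
\leavevmode
\begin{itemize}
\item[(BL)] On a smooth projective surface of general type over $\QQ$, the rational points are not Zariski dense.
\item[(V)] Let $V$ be a smooth projective variety over $\QQ$, $D$ a simple normal crossing divisor, $A$ an ample divisor and $\epsilon>0$. Then there is a closed subset $Z\subsetneq V$ such that
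$$
h_{K_V+D}\leq \epsilon h_A+O(1)
$$
on every set of $D$-integral points in $(V\setminus Z)(\QQ)$.
\end{itemize}
Here $h$ denotes the logarithmic height. Statement (V) is a special case of \cite[Conj.3.4.3]{Vo1}, and it implies (BL). A proof of the conjectures of Vojta and Bombieri--Lang was announced in December 2026 in \cite{OAI1}. We have not checked that preprint, so we keep (BL) and (V) as hypotheses.
\end{say}

\begin{thm}\label{upper}
\leavevmode
\begin{enumerate}
\item If {\rm (BL)} holds, then $K=5$.
\item If {\rm (V)} holds, then there is a $\delta>0$ such that $\tau(n,n^{1/4+\delta})\leq 5$ for all large $n$.
\end{enumerate}
\end{thm}

\begin{say}[Plan of the proofs]
For $k=5$ we choose $c$ so that $S_c$ contains a hyperbola through a trivial integral point. The hyperbola has an automorphism of infinite order over $\ZZ$, and the orbit of that point gives Theorem~\ref{main}(1); see Paragraph~\ref{five}.

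For $k=6$ we need to exclude every curve that could play this role, whatever its degree and whatever $c$ is. Proposition~\ref{curves} does this by constructing a quadratic differential on the curve that has at most simple poles, all of them at infinity. On a rational curve this requires at least four points at infinity. Siegel's theorem then gives Corollary~\ref{siegel}, and Theorem~\ref{main}(2) follows.

The surfaces with $k=6$ are of general type by Lemma~\ref{smooth}. Thus (BL) confines their integral points to curves, which proves Theorem~\ref{upper}(1). In Theorem~\ref{upper}(2) the tuple $c$ is unbounded, and we apply (V) to a subvariety of the total space of the family $\{S_c\}$.
\end{say}

\begin{say}[Five divisors]\label{five}
The hyperbola
\begin{equation}\label{hyp}
v(v+5)=3u(u+3),\quad\mbox{that is,}\quad (2v+5)^2-3(2u+3)^2=-2,
\end{equation}
is preserved by
$$
\sigma:(u,v)\mapsto (2u+v+4,\ 3u+2v+7),
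$$
since $\sigma$ multiplies $(2v+5)+(2u+3)\sqrt3$ by the unit $2+\sqrt3$. If $u,v\geq 0$, then $\sigma$ increases both coordinates. So the orbit
$$
(0,0)\mapsto(4,7)\mapsto(19,33)\mapsto(75,130)\mapsto\cdots
$$
is infinite. For a point of this orbit with $u\geq 19$, set
$$
t:=v(v+5)=3u(u+3)\quad\mbox{and}\quad n:=t(t+6).
$$
Then $t+6=(v+2)(v+3)=3(u+1)(u+2)$, and therefore
$$
n=v(v+2)(v+3)(v+5)=9u(u+1)(u+2)(u+3).
$$
Regrouping the factors gives five factorizations $n=ab$ with $a>b$:
$$
\begin{array}{c|c|c}
a & b & a+b\\ \hline
t+6 & t & 2t+6\\
3(u+1)(u+3) & 3u(u+2) & 2t+9\\
(v+2)(v+5) & v(v+3) & 2t+10\\
(v+3)(v+5) & v(v+2) & 2t+15\\
3(u+2)(u+3) & 3u(u+1) & 2t+18
\end{array}
$$
The sums $a+b$ increase down the table, hence so do the divisors $a$. The largest is $t+6u+18$. Since $\sqrt n>t+2$, all five satisfy $0<a-\sqrt n<6u+16$. For $u\geq 7$ we have
$$
(6u+16)^2\leq 48u^2+144u+32=16(t+2)<16\sqrt n.
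$$
This proves Theorem~\ref{main}(1). \qed
\end{say}

For instance, $(u,v)=(19,33)$ gives $n=1580040$. Its square root is just below $1257$, and it is divisible by $1260$, $1320$, $1330$, $1368$ and $1386$.

\begin{exmp}\label{second}
In Paragraph~\ref{five} one divisor stays at bounded distance from $\sqrt n$. This feature can be avoided. Let
$$
16n=(t^2-1)(t^2-9)(t^2-25)(t^2-81),\quad\mbox{where}\quad w^2=15t^2+154.
$$
The orbit of $(t,w)=(1,13)$ under $(t,w)\mapsto(4t+w,15t+4w)$ gives infinitely many positive odd solutions. With $p:=t^4-58t^2$, we have $16n=(p+\kappa)^2-r^2$ for each of the following pairs:
$$
\begin{array}{c|ccccc}
\kappa & -135 & 135 & 153 & 377 & 1017\\ \hline
r & 192t & 6tw & 24(t^2+3) & 32(t^2-11) & 48(t^2-21)
\end{array}
$$
As $p\equiv 3 \bmod 4$, all the numbers $p+\kappa\pm r$ are multiples of $4$. So $a=(p+\kappa+r)/4$ divides $n$, and the five ratios $(a-\sqrt n)/n^{1/4}$ tend to $0$, $3\sqrt{15}$, $12$, $16$ and $24$. By (\ref{sum}), for large $t$ the first of these divisors is the smallest one that is at least $\sqrt n$. Its distance from $\sqrt n$ has order $n^{1/8}$.
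\end{exmp}

We now turn to the upper bounds.

\begin{lem}\label{smooth}
The surface $S_c$ is an open subset of a smooth, geometrically irreducible surface $\bar S_c\subset\PP^k$ whose canonical bundle is $\OO(k-5)$.
\end{lem}

Proof. To a polynomial $f(T)=f_2T^2+f_1T+f_0$ attach the vector $\bigl(f_2,f(c_1),\dots,f(c_k)\bigr)$. These vectors form a $3$-dimensional space $L$, and a nonzero vector of $L$ has at most two zero coordinates. Hence $L$ is the kernel of a $(k-2)\times(k+1)$ matrix $\Lambda$, any $k-2$ columns of which are independent.

Define $\bar S_c$ by the condition $(y_0^2,\dots,y_k^2)\in L$. It is cut out by $k-2$ quadrics, and their Jacobian matrix is $\Lambda$ with the $j$th column multiplied by $2y_j$. At most two of the $y_j$ vanish at any point, so this matrix has rank $k-2$. Thus $\bar S_c$ is a smooth complete intersection surface, hence geometrically irreducible. Adjunction gives the canonical bundle.

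Every monic quadratic polynomial can be written uniquely as $(T+x)^2-z$. This identifies the open set $(y_0\neq 0)$ with $S_c$. \qed

\begin{say}[The differential $\omega$]\label{omega}
On $S_c$ consider the symmetric differential
$$
\omega:=(dz)^2-4z\,(dx)^2.
$$
Up to a change of coordinates, this is the form that Vojta used for B\"uchi's problem \cite{Vo2}; see Paragraph~\ref{comments}. We need two other expressions for it.

First, put $X:=x+c_1$ and $F:=y_1^2$. Substituting $z=X^2-F$ gives
\begin{equation}\label{om1}
\omega=(dF)^2+4\,dX\,\bigl(F\,dX-X\,dF\bigr).
\end{equation}
Second, put $e:=c_1-c_2$. The first two equations of (\ref{surf}) give $2eX=y_1^2-y_2^2+e^2$, and (\ref{om1}) becomes
\begin{equation}\label{om2}
\omega=\frac{4y_1y_2}{e^2}\Bigl(y_1y_2\bigl((dy_1)^2+(dy_2)^2\bigr)+\bigl(e^2-y_1^2-y_2^2\bigr)\,dy_1\,dy_2\Bigr).
\end{equation}
Both formulas remain valid after any permutation of the indices.
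\end{say}

\begin{prop}\label{curves}
Let $k=6$, and work over an algebraically closed field of characteristic $0$. Let $B$ be a smooth, connected, projective curve of genus $g$, and $\Sigma\subset B$ a set of $s$ points. Suppose that there is a nonconstant morphism $B\setminus\Sigma\to S_c$ whose image is not contained in $(z=0)$.

Then $g\geq 1$ or $s\geq 4$. In particular, $2g-2+s>0$.
\end{prop}

Proof. Since $S_c$ is affine, $s\geq 1$, so the last claim follows from the first. We view $x,z,y_j$ as rational functions on $B$, and $\omega$ as a rational section of $\Omega_B^{\otimes 2}$.

Assume first that $\omega=0$ on $B$. If $x$ were constant, then $z$ and all the $y_j$ would be constant too. So $dx\neq0$, and $r:=dz/(2\,dx)$ is a rational function with $r^2=z\neq 0$. Then $2r\,dr=dz=2r\,dx$, so $r=x+\gamma$ for a constant $\gamma$. Hence
$$
y_j^2=(c_j-\gamma)(2x+c_j+\gamma).
$$
After renumbering, $c_1,c_2,c_3\neq\gamma$. Then $(y_1y_2y_3)^2$ is a cubic polynomial in $x$ with distinct roots. Thus $B$ dominates a curve of genus $1$, and $g\geq 1$.

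From now on let $\omega\neq 0$. By (\ref{om2}), none of the $y_j$ is identically zero. We claim that
$$
\eta:=\frac{\omega}{y_1y_2\cdots y_6}
$$
is regular on $B\setminus\Sigma$ and has at most simple poles at $\Sigma$. Since $\deg\Omega_B^{\otimes 2}=4g-4$, this gives $4g-4+s\geq 0$, as required.

Fix $p\in B$, and write $\pole(\,\cdot\,):=-\operatorname{ord}_p(\,\cdot\,)$, with $\pole(0)=-\infty$. Note that $\pole(df)\leq \pole(f)+1$ for every function $f$. Set
$$
m:=\max_j\pole(y_j)\quad\mbox{and}\quad q:=\min_j\pole(y_j).
$$

\emph{Case 1: $m\leq 0$.} This includes every $p\notin\Sigma$. All the $y_j$ are regular at $p$, hence so are $x$ and $z$. The polynomial $(T+x(p))^2-z(p)$ has at most two roots, so we may assume that $y_3,\dots,y_6$ do not vanish at $p$. By (\ref{om2}), $\omega/(y_1y_2)$ is regular at $p$, and so is $\eta$.

In the remaining cases $m\geq 1$. Renumber so that $\pole(y_1)=q$, and let $X,F$ be as in (\ref{om1}). The relations
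\begin{equation}\label{diff}
y_j^2-y_1^2=(c_j-c_1)(2x+c_j+c_1)
\end{equation}
show that $\pole(X)\leq 2m$.

\emph{Case 2: $m\geq 1$ and $q=m$.} Here $\pole(y_1\cdots y_6)=6m$ and $\pole(F)=2m$. The function $X/F$ is regular at $p$, so
$$
\pole\bigl(F\,dX-X\,dF\bigr)=\pole\bigl(F^2\,d(X/F)\bigr)\leq 4m.
$$
Now (\ref{om1}) gives $\pole(\omega)\leq\max\{4m+2,\ 6m+1\}=6m+1$. Hence $\pole(\eta)\leq 1$.

\emph{Case 3: $m\geq 1$ and $q<m$.} Applying (\ref{diff}) to an index with $\pole(y_j)=m$, we get $\pole(x)=2m$. Applying it to the other indices, we get $\pole(y_j)=m$ for every $j\neq 1$. Thus $\pole(y_1\cdots y_6)=5m+q$. On the other hand, (\ref{om1}) gives
$$
\pole(\omega)\leq \max\{4q+2,\ 4m+2q+2\}=4m+2q+2.
$$
Hence $\pole(\eta)\leq 2-(m-q)\leq 1$. \qed

\begin{cor}\label{siegel}
Let $c\in\ZZ^6$ have distinct entries. A closed subset of $S_c$ of dimension at most $1$ contains only finitely many nontrivial integral points.
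\end{cor}

Proof. Otherwise some geometrically irreducible curve in $S_c$ contains infinitely many of them. This curve is defined over $\QQ$ and does not lie in $(z=0)$. By Siegel's theorem \cite{Si}, the normalization of an affine curve with infinitely many integral points has genus $0$ and at most two points at infinity. This contradicts Proposition~\ref{curves}. \qed

\begin{say}[End of the proof of Theorem~\ref{main}]
It remains to prove (2). By the assumptions on $P$, there is a $Q\in\QQ[t]$ such that $2\sqrt{P(t)}=Q(t)+O(1)$ as $t\to+\infty$.

Suppose that $n=P(t)$ satisfies $\tau(n,Cn^{1/4})\geq 6$ for infinitely many positive integers $t$. Notation~\ref{not} gives infinitely many nontrivial integral points, and by (\ref{cbound}) we may assume that they lie on a single $S_c$ with $c\in\ZZ^6$. By (\ref{sum}), the rational numbers $x-Q(t)$ are bounded. Their denominators are bounded too, so we may assume that they all equal the same number $\rho$.

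Our points then lie over the plane curve parametrized by $(x,z)=\bigl(Q(t)+\rho,\ 4P(t)\bigr)$. The preimage of this curve in $S_c$ has dimension $1$, contrary to Corollary~\ref{siegel}. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{upper}]
(1) Let $c\in\ZZ^6$ have distinct entries. By Lemma~\ref{smooth}, $\bar S_c$ is of general type, so by (BL) the integral points of $S_c$ lie in a closed subset of dimension at most $1$. By Corollary~\ref{siegel}, only finitely many of them are nontrivial. For fixed $C$, there are only finitely many $c$ satisfying (\ref{cbound}) with $H=Cn^{1/4}$. Since $z=4n$, only finitely many $n$ have $\tau(n,Cn^{1/4})\geq 6$. Thus $K\leq 5$, and Theorem~\ref{main}(1) gives equality.

(2) Assume that no $\delta$ works. Then there is an increasing sequence $n_i$ with $\tau(n_i,n_i^{1/4+1/i})\geq 6$. We now treat the $c_j$ as variables. Notation~\ref{not} gives distinct points
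$$
p_i=(c,x,z,y)\in \ZZ^6\times\ZZ^8
$$
that satisfy the equations (\ref{surf}), and by (\ref{cbound}),
\begin{equation}\label{small}
h\bigl(c(p_i)\bigr)=o(\log n_i).
\end{equation}

Let $W\subset\Aff^6\times\Aff^8$ be minimal among the closed subsets over $\QQ$ that contain infinitely many $p_i$. Discard the $p_i$ that are not in $W$. Then $W$ is irreducible of positive dimension, and every proper closed subset of $W$ contains only finitely many $p_i$. Since its rational points are dense, $W$ is geometrically irreducible. Neither $z$ nor any $c_j-c_l$ with $j\neq l$ vanishes identically on $W$.

Let $\bar W\subset\PP^6\times\PP^8$ be the closure. Choose a resolution $V\to\bar W$ such that the reduced preimage $D$ of $\bar W\setminus W$ is a simple normal crossing divisor. All but finitely many $p_i$ lift to $V(\QQ)$. The lifts form a set of $D$-integral points, because $D$ is the support of the pull-back of the two hyperplanes at infinity. Let $\pi:V\to\PP^6$ be the projection, and fix an ample divisor $A$ on $V$.

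Let $G$ be a component of the geometric generic fiber of $V\to\pi(V)$. It is smooth, and $K_V+D$ restricts to $K_G+D_G$, where $D_G:=D|_G$ is reduced. The open set $G\setminus D_G$ maps birationally onto a subvariety of a surface $S_c$, taken over the algebraic closure of the function field of $\pi(V)$. This subvariety is not contained in $(z=0)$. There are three possibilities.
\begin{itemize}
\item If $\dim G=2$, then $K_G$ is big by Lemma~\ref{smooth}, hence so is $K_G+D_G$.
\item If $\dim G=1$, then $K_G+D_G$ has positive degree by Proposition~\ref{curves}.
\item If $\dim G=0$, then every line bundle on $G$ has a nonzero section.
\end{itemize}
In each case there is an $r\geq 1$ such that $r(K_V+D)-A$ has a nonzero section on $G$. So the coherent sheaf $\pi_*\OO_V\bigl(r(K_V+D)-A\bigr)$ is nonzero, and its twist by $\OO_{\PP^6}(m)$ has a nonzero global section for some $m\geq 1$. This section vanishes at only finitely many $p_i$. Hence, for large $i$,
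$$
h_A(p_i)\leq r\,h_{K_V+D}(p_i)+m\,h\bigl(c(p_i)\bigr)+O(1).
$$
Applying (V) with $\epsilon=1/(2r)$, and then (\ref{small}), we get
$$
h_A(p_i)\leq 2m\,h\bigl(c(p_i)\bigr)+O(1)=o(\log n_i).
$$
However, the image of $p_i$ in $\PP^8$ has height at least $\log (4n_i)$. Since $A$ is ample, this gives $\log n_i=O\bigl(h_A(p_i)\bigr)$, a contradiction. \qed
\end{say}

\begin{rem}
The proof does not give a value of $\delta$, but necessarily $\delta\leq 1/20$. Indeed, the set $I=\{0,1,\dots,8,10\}$ can be split in nine ways into two $5$-element subsets with equal sums. For $n=\prod_{i\in I}(t+i)$, each splitting gives a factorization $n=ab$ with $a-b=O(t^3)$. Thus $\tau(n,Cn^{3/10})\geq 9$ for a suitable $C$ and all large $t$.
\end{rem}

\begin{say}[The geometry of the surfaces $S_c$]
The curve at infinity of $S_c$ is a hyperplane section of $\bar S_c$, so the log canonical bundle is $\OO(k-4)$. For $k=4$ we have the complement of an anticanonical curve in a quartic del~Pezzo surface. This is the last case where (V) allows a Zariski dense set of integral points, which makes $4$ a natural guess in Question~\ref{q}.

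For $k=5$ we have the complement of an ample curve in a K3 surface, and the guess fails because of special curves. Paragraph~\ref{five} uses $c=(0,3,4,9,12)$ and a curve on which $y_1=6$. There the polynomial $f(T):=(T+x)^2-z=T^2+2xT+36$ satisfies
$$
f(36/T)=(6/T)^2f(T).
$$
So $f(12)$ is a square whenever $f(3)$ is, and $f(9)$ is a square whenever $f(4)$ is. The remaining two conditions define the conic (\ref{hyp}).
\end{say}

\begin{say}[Comments on \cite{Vo2} and \cite{Ch1}]\label{comments}
For $c_j=j$, the surfaces $S_c$ parametrize sequences of squares with second difference $2$, the subject of B\"uchi's problem. Using the form $\omega$, Vojta \cite{Vo2} showed that for $k\geq 8$ the trivial lines are the only curves of genus at most $1$ on $\bar S_c$, and he combined this with (BL). Pasten \cite{Pa} treated arbitrary $c_j$. Lemma~\ref{smooth}, the form $\omega$ and the overall strategy for the upper bound come from these papers.

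Their classification would give $K\leq 7$ under (BL). We reach $5$ because, for integral points, it is enough to exclude rational curves with at most two points at infinity. For $k=6$, a term-by-term estimate in (\ref{om1}) allows $\eta$ to have double poles, and so does not exclude Pell conics. The cancellation in Case~2 of Proposition~\ref{curves} is what rules them out.

Chan \cite{Ch1} proved that a large perfect square $n$ has at most five divisors within $n^{1/4}(\log n)^{1/7}$ of $\sqrt n$. This count includes both sides and $\sqrt n$ itself, so it corresponds to $\tau\leq 3$. The idea of matching two factorization patterns by a Pell equation already appears there, and Paragraph~\ref{five} is a variant of it. Chan's intervals in \cite{Ch1,Ch2} are longer by a power of $\log n$ than those in Theorem~\ref{main}(2).
\end{say}

\begin{say}[Lattice points on circles]
Replacing $y_j^2$ by $-y_j^2$ in (\ref{surf}) does not change the surface over $\bar\QQ$. Moreover, a solution of $x^2+y^2=n$ with $x>0$ and $0\leq y\leq H$ satisfies $0\leq\sqrt n-x\leq H^2n^{-1/2}$, in analogy with (\ref{sum}). So the proof of Theorem~\ref{upper} also applies to the lattice points of a circle near an axis, a problem discussed in \cite{CG1}. Under (V), for some $\delta>0$ and all large $n$, there are at most five such solutions with $H=n^{1/4+\delta}$.

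Four solutions with $H=O(n^{1/4})$ occur infinitely often, by a Fibonacci construction of the kind used in \cite{CG2}. Let $\phi$ be the golden ratio, $q:=-\phi^{-2}$ and $\alpha_s:=F_s+iF_{s+1}$. Then $\arg\alpha_s-\arg(1+i\phi)\sim\kappa q^s$ for a constant $\kappa\neq 0$, and $(1+2i)^2(1+i\phi)^4=25\phi^2$ is a positive real number. Consider
$$
(1+2i)^2\alpha_s\alpha_{s+1}\alpha_{s+2}\alpha_{s+3},
$$
together with the three numbers obtained from $5\alpha_s\alpha_{s+1}\alpha_{s+2}\alpha_{s+3}$ by conjugating two of the last three factors. They have the same norm $n\asymp\phi^{8s}$. Their arguments are asymptotic to $\kappa q^s(1\pm q\pm q^2\pm q^3)$, for four different choices of signs. Since $|q|<1/2$, for large $s$ these arguments are distinct, have the same sign, and are $O(n^{-1/4})$.

Thus, under (BL), the analog of $K$ for circles is $4$ or $5$. We do not know which.
\end{say}

\end{document}
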